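\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}}
\newcommand\al{\alpha}
\newcommand\gam{\gamma}
\newcommand\del{\delta}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\sig{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\D{\mathcal{D}}
\newcommand\PP{\mathcal{P}}
\newcommand\uu{\mathfrak{u}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\sbt{\subset}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Translates along sequences of finite local complexity]
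{Completeness of translates along \\ sequences of finite local complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a real sequence whose gaps take $r$ values and follow each other in a prescribed order. We ask when the translates of one function along this sequence can span $L^p(\R)$, $1<p\le 2$. If the order of the gaps has bounded discrepancy, this is never possible. We prove that otherwise it is possible in $L^2(\R)$ for all gap lengths outside a countable union of hyperplanes. If the order is also uniformly recurrent, a single function serves for every $p>1$. For self-similar sequences there are no exceptions: a generator exists if and only if the inflation factor is not a Pisot number.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A set $\Lam \sbt \R$ is called \emph{$p$-generating}, $1 \le p<\infty$, if for some $g \in L^p(\R)$ the translates $\{g(x-\lam)\}$, $\lam\in\Lam$, are complete in $L^p(\R)$. For $p=1$ the discrete generating sets are those of infinite Beurling--Malliavin density \cite{BOU06}. For $p>2$ the integers are generating \cite{AO96}, and so is every unbounded set \cite{FOSZ14}.

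In the range $1<p\le 2$ no description is known, and density does not decide the question. The integers are not $2$-generating, but Olevskii \cite{Ole97} showed that every sequence $n+\al_n$ with $0\ne\al_n\to0$ is. Uniformly discrete sets that are generating for all $p>1$ were found by Olevskii and Ulanovskii \cite{OU18}. Lev \cite{Lev25} obtained such sets by another method, starting from Landau's complete systems of exponentials \cite{Lan64}. Lev and Tselishchev \cite{LT25} then extended Olevskii's theorem to all $p>1$. For $p\ge2$ one can even construct Schauder bases of translates \cite{FLT26}.

It was also shown in \cite{LT25} that for rationally independent $a,b>0$ there \emph{exists} a sequence with gaps $a$ and $b$ which is $p$-generating for every $p>1$. This leaves open \emph{which} sequences with finitely many gaps, or sequences of \emph{finite local complexity}, are generating. We address that question here.

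\subsection{}
Let $w=\{w_n\}_{n\ge0}$ be a sequence of letters from $\{1,\dots,r\}$, $r \ge 2$, and let $\ell=(\ell_1,\dots,\ell_r)$ be a vector of positive lengths. Define $\Lam(w,\ell)=\{\lam_n\}_{n\ge0}$ by
\begin{equation}
\label{eq:def}
\lam_0=0,\qquad \lam_{n+1}-\lam_n=\ell_{w_n}.
\end{equation}
Let $\nu_n\in\Z^r$ be the vector that counts the occurrences of each letter among $w_0,\dots,w_{n-1}$. We say that $w$ has \emph{bounded discrepancy} if
\begin{equation}
\label{eq:disc}
\sup_n|\nu_n-n\mu|<\infty \quad\text{for some }\mu\in\R^r.
\end{equation}
It is \emph{uniformly recurrent} if each of its finite blocks recurs with bounded gaps.

Our main result says that, apart from exceptional lengths, the discrepancy alone decides whether $\Lam(w,\ell)$ is $2$-generating.

\begin{thm}
\label{thm:main}
Let $w$ be any sequence of letters from $\{1,\dots,r\}$.
\begin{enumerate}
\item If $w$ has bounded discrepancy, then $\Lam(w,\ell)$ is not $p$-generating for any $\ell$ and any $1\le p\le2$.
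\item If $w$ has unbounded discrepancy, then there is a countable union $E(w)$ of hyperplanes through the origin in $\R^r$, such that $\Lam(w,\ell)$ is $2$-generating for every $\ell\notin E(w)$.
\item If $w$ has unbounded discrepancy and is uniformly recurrent, then for every $\ell\notin E(w)$ there is $g\in\bigcap_{p>1}L^p(\R)$ such that the system $\{g(x-\lam_n)\}$, $n>N$, is complete in $L^p(\R)$ for every $N$ and every $p>1$.
\end{enumerate}
\end{thm}

For two gaps $a,b$, at most countably many ratios $a/b$ are thus excluded. Some exclusion is necessary, since a rational ratio places the sequence in an arithmetic progression. For example, gaps arranged in the Fibonacci or Thue--Morse order never give a generating set for $p\le2$. Gaps arranged in the Rudin--Shapiro order give a generating set for every $p>1$, with at most countably many exceptional ratios.

The theorem also has a geometric reading. A \emph{Meyer set} is a relatively dense set $M$ such that $M-M$ is uniformly discrete; this is the standard model of a quasicrystal \cite{Mey72}. The proof shows that for non-exceptional lengths, $\Lam(w,\ell)$ is $2$-generating if and only if it is not contained in a Meyer set.

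\subsection{}
For self-similar sequences the answer is complete. Let $\zeta$ be a primitive substitution on $\{1,\dots,r\}$, let $\theta>1$ be its Perron--Frobenius eigenvalue, and let $w=\zeta(w)$ be a fixed point. Choose $\ell$ so that the word $\zeta(j)$ has total length $\theta\ell_j$ for each $j$. Recall that $\theta$ is a \emph{Pisot number} if it is an algebraic integer whose other conjugates, if any, lie in the open unit disk.

\begin{thm}
\label{thm:pisot}
Let $1<p\le2$. The self-similar sequence $\Lam(w,\ell)$ is $p$-generating if and only if $\theta$ is not a Pisot number. In this case the conclusion of Theorem~\ref{thm:main}(iii) holds.
\end{thm}

For instance, the substitution $1\mapsto1222$, $2\mapsto1$ yields an explicit sequence, with gaps $(1+\sqrt{13})/2$ and $1$, which is generating for every $p>1$.

\subsection{}
The positive results come from two criteria in which finite local complexity plays no role. Both concern the action of translations on the space of closed subsets of $\R$; the terminology is recalled in Section~\ref{sec:dyn}.

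\begin{thm}
\label{thm:wm}
Let $\Lam\sbt\R$ be a nonempty discrete set which belongs to a minimal set of the translation flow having no nonzero eigenvalues. Then there is $g\in\bigcap_{p>1}L^p(\R)$ such that the system $\{g(x-\lam)\}$, $\lam\in\Lam\cap(N,\infty)$, is complete in $L^p(\R)$ for every $N$ and every $p>1$.
\end{thm}

\begin{thm}
\label{thm:local}
Each of the following conditions implies that $\Lam\sbt\R$ is $2$-generating:
\begin{enumerate}
\item $\sup_x\#(\Lam\cap[x,x+1])=\infty$;
\item some weak limit of translates of $\Lam$ is $2$-generating.
\end{enumerate}
\end{thm}

In Theorem~\ref{thm:local} the relevant pieces of $\Lam$ may occur arbitrarily rarely.

\subsection{}
Several ingredients are taken from earlier work. The negative half of our results adapts the dimension count of Ramanathan and Steger \cite{RS95}, which Enstad and van Velthoven \cite{EV22} applied to coherent systems over approximate lattices. The main content of the paper is the positive half. There we use the Baire category scheme of \cite{AAG08}, \cite{Lev25}, a variant of an approximation lemma from \cite{LT25}, and divided differences in the spirit of \cite{Ole97}. Lemma~\ref{lem:ip} is related to the theorem of Kozma and Olevskii \cite[Theorem 6]{KO01} on sets of integers containing long segments. The dependence of eigenvalues on the lengths was studied for substitutions in \cite{Sol97}, \cite{CS03}.

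Two points are not settled here. We do not know whether a vector $\ell$ with rationally independent coordinates can be a true exception in Theorem~\ref{thm:main}(ii); Proposition~\ref{prop:defect} rules this out for a class of sequences $w$. We also do not treat $1<p<2$ when $w$ has unbounded discrepancy but is not uniformly recurrent.

\section{Preliminaries}

\subsection{}
We write $e_\lam(t)=e^{2\pi i\lam t}$, and denote by $\PP(\Lam)$ the linear span of $\{e_\lam\}$, $\lam\in\Lam$. Let $\D$ be the space of smooth, compactly supported functions on $\R$.

We normalize the Fourier transform by $\ft v(x)=\int v(t)e_{-x}(t)\,dt$. Let $A^p(\R)$ be the space of temperate distributions $v$ with norm $\|v\|_{A^p(\R)}=\|\ft v\|_{L^p(\R)}<\infty$. The $\Lam$-translates of $g=\ft v$ are complete in $L^p(\R)$ exactly when $v\cdot\PP(\Lam)$ is dense in $A^p(\R)$.

For a smooth $1$-periodic function $\varphi$, let $\|\varphi\|_{A^p(\T)}$ be the $\ell^p$ norm of its Fourier coefficients. It is unchanged if $\varphi(t)$ is replaced by $\varphi(dt)$, $d\in\N$. Multiplication by $\varphi$ has norm at most $\|\varphi\|_{A^1(\T)}$ on both $A^p(\T)$ and $A^p(\R)$. For $u\in\D$ we also have
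\begin{equation}
\label{eq:transfer}
\|u\varphi\|_{A^q(\R)}\le C(u)\|\varphi\|_{A^p(\T)},\qquad 1\le p\le q<\infty,
\end{equation}
with $C(u)$ independent of $p$ and $q$. Indeed, the map $\{c_n\}\mapsto\sum c_n\ft u(x-n)$ is bounded from $\ell^q$ to $L^q$ for $q=1$ and $q=\infty$, hence uniformly for all $q$.

\subsection{}
Let $L^0$ be the space of measurable functions on $\R$, with convergence in measure on bounded sets. Let $\omega$ be the standard Gaussian measure on $\R$, and put
\[
\rho(f)=\int\min(1,|f|)\,d\omega .
\]
Then $\rho(f-h)$ is a metric for $L^0$, and $\rho(c\,e_xf)\le(1+|c|)\rho(f)$ for $c \in \C$, $x \in \R$. We write $\rho(f,V)$ for the distance from $f$ to a subspace $V$. The closure of $\PP(\Lam)$ in $L^0$ is denoted by $V(\Lam)$.

The following fact is known (cf.\ \cite[Lecture 11]{OU16}); we include the short proof.

\begin{lem}
\label{lem:l0}
A set $\Lam$ is $2$-generating if and only if $V(\Lam)=L^0$.
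\end{lem}

\begin{proof}
If $v\cdot\PP(\Lam)$ is dense in $L^2(\R)$, then it is dense in $L^0$ and $v\ne0$ a.e. Division by $v$ shows that $V(\Lam)=L^0$.

Conversely, assume $V(\Lam)=L^0$. For $\chi\in\D$ and $\eps>0$, let $G(\chi,\eps)$ be the open set of all $v\in L^2(\R)$ such that $\|v P-\chi\|_2<\eps$ for some $P\in\PP(\Lam)$. Let $u$ be bounded, compactly supported, and without zeros on $\supp\chi$. Such functions are dense in $L^2(\R)$. Write $\chi=uf$ and take $P_n\in\PP(\Lam)$ with $P_n\to f$ in $L^0$. Given $\eta>0$, let $v_n=u$ where $|P_n-f|<\eta$, and $v_n=0$ elsewhere. Then $v_n\to u$ in $L^2(\R)$ and
\[
\limsup_n\|v_nP_n-\chi\|_2\le\eta\|u\|_2 .
\]
So $G(\chi,\eps)$ is dense. Baire's theorem, applied to countably many pairs $(\chi,\eps)$, gives $v$ such that $v\cdot\PP(\Lam)$ is dense in $L^2(\R)$.
\end{proof}

\subsection{}
\label{sec:dyn}
Closed sets $\Lam_k\sbt\R$ \emph{converge weakly} to a closed set $\Lam$ if $\dist(x,\Lam_k)\to\dist(x,\Lam)$ for every $x$. This makes the closed subsets of $\R$ a compact metrizable space, on which $\R$ acts by $T_x\Lam=\Lam-x$. A \emph{minimal set} $X$ is a nonempty closed invariant set in which every orbit is dense. A real number $\al$ is an \emph{eigenvalue} of $X$ if there is a continuous function $F$ on $X$ with $|F|=1$ and $F\circ T_x=e_\al(x)F$ for all $x$.

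If $X$ has no nonzero eigenvalues, then the map $T=T_1$ is minimal and weakly mixing on $X$. We recall the standard argument. If $T$ had a minimal set $M\ne X$, the sets $T_xM$ would form a partition of $X$ indexed by a circle, which produces a nonzero eigenvalue. If $F$ is a continuous eigenfunction of $T$, then $(F\circ T_x)/F$ is $T$-invariant and hence constant, so $F$ is an eigenfunction of the flow and must be constant. A minimal homeomorphism with only constant eigenfunctions is weakly mixing \cite{KR69}.

\begin{thm}[Glasner \cite{Gla94}]
\label{thm:glasner}
Let $T$ be a minimal weakly mixing homeomorphism of a compact metric space $X$. Then for every $k$ there is $x\in X$ such that the points $(T^nx,T^{2n}x,\dots,T^{kn}x)$, $n\in\Z$, are dense in $X^k$.
\end{thm}

\subsection{}
\label{sec:ultra}
We call $A\sbt\R$ an \emph{IP set} if there is a sequence $\{x_j\}$ with $|x_j|\to\infty$ such that $\sum_{j\in J}x_j\in A$ for every finite nonempty set $J$.

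In Section~\ref{sec:defect} we use minimal idempotent ultrafilters $\uu$ on $(\N,+)$. Only the following properties are needed, see \cite[Chapters 4, 5, 19]{HS12}.
\begin{enumerate}
\item Every subset of $\N$ containing arbitrarily long intervals belongs to some minimal idempotent $\uu$.
\item Every member of $\uu$ is an IP set.
\item Let $T$ be a homeomorphism of a compact metric space, and let $y$ be the limit of $T^nx$ along $\uu$. Then $T^ny\to y$ along $\uu$, and $y$ returns to each of its neighborhoods with bounded gaps.
\end{enumerate}

\section{Meyer sets are not generating}

\subsection{}
We begin with the obstruction. The argument follows \cite{RS95}, \cite{EV22}.

\begin{prop}
\label{prop:meyer}
A subset $\Lam$ of a Meyer set $M$ is not $p$-generating for any $1\le p\le2$.
\end{prop}

\begin{proof}
Suppose that $v\cdot\PP(\Lam)$ is dense in $A^p(\R)$, and let $I=[0,s]$. By the Hausdorff--Young inequality, restriction to $I$ maps $A^p(\R)$ continuously into $L^2(I)$, with dense range. So $v\cdot\PP(\Lam)$ is dense in $L^2(I)$.

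Choose $a$ so that every interval of length $a$ meets $M$. The set $\{e_\sig: 0\le\sig\le a\}$ is compact in $L^2(I)$. Hence there is a finite set $\Pi\sbt\Lam$ such that each of its elements is within distance $\sqrt{s/2}$ of $v\cdot\PP(\Pi)$.

Every $\sig\in\R$ has the form $\sig'-m$ with $\sig'\in[0,a]$ and $m\in M$. Multiplying by $e_{-m}$, we find that $e_\sig$ is within distance $\sqrt{s/2}$ of $v\cdot\PP(\Pi-m)$. So there is $b$, independent of $R$, such that all the functions $e_\sig$, $|\sig|\le R$, are within this distance of the space
\[
H_R=v\cdot\PP\big((M-M)\cap[-R-b,R+b]\big)\sbt L^2(I).
\]
If $\{h_j\}$ is an orthonormal basis of $H_R$, then $\sum_j|\ft h_j(\sig)|^2\ge s/2$ for $|\sig|\le R$. Integration and Plancherel's theorem give $\dim H_R\ge sR$. On the other hand, $M-M$ is uniformly discrete, so $\dim H_R\le C(R+b+1)$ with $C$ depending only on $M$. Taking $s>C$ and $R\to\infty$ yields a contradiction.
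\end{proof}

\subsection{}
\label{sec:neg}
We can now prove Theorem~\ref{thm:main}(i). Assume \eqref{eq:disc}. Then $\ell\cdot\mu>0$, and we put $\mu'=\mu/(\ell\cdot\mu)$ and
\[
M_C=\{\ell\cdot k:\ k\in\Z^r,\ |k-(\ell\cdot k)\mu'|\le C\}.
\]
Each $M_C$ is locally finite, and $M_C-M_C\sbt M_{2C}$. Since $M_{2C}-M_{2C}\sbt M_{4C}$, the set $M_{2C}$ is uniformly discrete. As $\lam_n=\ell\cdot\nu_n$, for large $C$ the set $M_C$ contains all the points $\pm\lam_n$. It is therefore a Meyer set containing $\Lam(w,\ell)$, and Proposition~\ref{prop:meyer} applies.

\section{Minimal sets without eigenvalues}

In this section we prove Theorem~\ref{thm:wm}. Let $X$ be the minimal set containing $\Lam$, and put $\Lam_N=\Lam\cap(N,\infty)$.

\subsection{}
Theorem~\ref{thm:glasner} provides arithmetic progressions starting from a given point only for a generic element of $X$. By using progressions in two stages, we obtain a statement that holds for every element.

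\begin{lem}
\label{lem:pattern}
Let $\sig,N\in\R$, $\del>0$ and $K,L\in\N$. There are positive integers $d,d_1,\dots,d_K$ such that
\begin{equation}
\label{eq:pattern}
\dist(\sig+jd+kd_j,\Lam_N)<\del,\qquad 1\le j\le K,\quad 1\le k\le L.
\end{equation}
\end{lem}

\begin{proof}
The set $U=\{x\in X:\dist(0,x)<\del\}$ is open and nonempty. Let $O$ be the open set of all $x\in X$ for which there is $n\ge1$ with $T^{kn}x\in U$, $1\le k\le L$.

We claim that $O$ is dense. Let $W\sbt X$ be open and nonempty. The space $X$ is infinite and minimal, so it has no isolated points. Theorem~\ref{thm:glasner} therefore gives $x$ and $n\ne0$ such that $T^{(L+1)n}x\in W$, while $T^{kn}x\in U$ for all the other $k\in\{1,\dots,2L+1\}$. Whatever the sign of $n$, the point $T^{(L+1)n}x$ belongs to $W\cap O$.

Call a set $A\sbt\N$ \emph{large} if for each $m$, every sufficiently long interval in $\N$ contains $m$ consecutive elements of $A$. Finite intersections of large sets are large. If $A$ is large, then so is $\{d: jd\in A\}$ for each $j\in\N$.

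The set $A=\{n\in\N:\Lam-\sig-n\in O\}$ is large. Indeed, the open set $\bigcap_{i=0}^mT^{-i}O$ is nonempty, so every $T$-orbit visits it with bounded gaps. Hence there are arbitrarily large $d$ with $d,2d,\dots,Kd\in A$. Take such a $d$ with $\sig+d>N+\del$. The definition of $O$ then supplies $d_1,\dots,d_K$.
\end{proof}

\subsection{}
The next lemma is a variant of one in \cite[Section 4]{LT25}. We will need the uniform bound on the $A^1$ norm.

\begin{lem}
\label{lem:runge}
There is a constant $B\ge1$ with the following property. Given $p>1$ and $\eta>0$, there are a smooth $1$-periodic function $\gam$ and a polynomial $Q\in\PP(\N)$, $\N=\{1,2,\dots\}$, such that
\[
\|\gam\|_{A^1(\T)}\le B,\qquad\|\gam-1\|_{A^p(\T)}<\eta,\qquad\|\gam\cdot(Q-1)\|_{A^1(\T)}<\eta.
\]
\end{lem}

\begin{proof}
Fix $\beta\in\D$, supported in $(-\frac12,\frac12)$ and equal to $1$ near the origin. For $0<h<1$ put $\gam(t)=1-\sum_n\beta((t-n)/h)$. The Fourier coefficients of $1-\gam$ are $h\ft\beta(hn)$. Their $\ell^1$ norm is bounded independently of $h$, and their $\ell^\infty$ norm is $O(h)$. This gives the first two estimates when $h$ is small.

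The function $e_1$ maps $\supp\gam$ into a proper closed arc of the unit circle. By Runge's theorem there are algebraic polynomials $q_n$ converging to $1/z$ uniformly in a neighborhood of this arc. Put $Q_n=e_1\cdot q_n(e_1)$. Then $\gam\cdot(Q_n-1)\to0$ uniformly together with all derivatives, and hence in $A^1(\T)$.
\end{proof}

\subsection{}
We now show that an arbitrary exponential can be approximated, after a small change of the weight.

\begin{lem}
\label{lem:approx}
Let $u\in\D$, $\sig,N\in\R$, $p>1$ and $\eps>0$. There are $v\in\D$ and $P\in\PP(\Lam_N)$ such that for all $q\ge p$,
\[
\|v-u\|_{A^q(\R)}<\eps,\qquad\|v\cdot(P-e_\sig)\|_{A^q(\R)}<\eps.
\]
\end{lem}

\begin{proof}
Choose $0<\eta<1$ with $3C(u)\eta<\eps/2$, where $C(u)$ is the constant in \eqref{eq:transfer}. Lemma~\ref{lem:runge} gives $\gam_0$ and $Q_0=\sum_{j=1}^Ka_je_j$. Put $a=\sum|a_j|$, and apply the lemma again with
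\[
\eta'=\frac{\eta}{KB^K(1+a)}
\]
in place of $\eta$. This gives $\gam_1$ and $Q_1=\sum_{k=1}^Lb_ke_k$. Put $b=\sum|b_k|$. Then choose $\del>0$ so small that
\begin{equation}
\label{eq:delta}
B^{K+1}ab\,\|u\cdot(e_s-1)\|_{A^q(\R)}<\eps/2,\qquad|s|<\del,\quad q\ge1.
\end{equation}
This is possible since $\ft u(x-s)\to\ft u(x)$ in both $L^1$ and $L^\infty$ as $s\to0$.

Let $d,d_1,\dots,d_K$ be given by Lemma~\ref{lem:pattern}, and define
\[
\psi(t)=\prod_{j=1}^K\gam_1(d_jt),\qquad\Gamma(t)=\gam_0(dt)\psi(t),\qquad Q(t)=\sum_{j=1}^Ka_je_{jd}(t)Q_1(d_jt).
\]
Telescoping the product gives $\|\psi-1\|_{A^p(\T)}\le KB^{K-1}\eta'\le\eta/B$. It follows that
\begin{equation}
\label{eq:g1}
\|\Gamma-1\|_{A^p(\T)}\le2\eta.
\end{equation}
Next we write
\[
\Gamma(t)(Q(t)-1)=\psi(t)\gam_0(dt)(Q_0(dt)-1)+\sum_{j=1}^Ka_je_{jd}(t)\Gamma(t)(Q_1(d_jt)-1).
\]
The $A^p(\T)$ norm of the first term is at most $\eta\|\psi\|_{A^p(\T)}\le2\eta$. The $A^1(\T)$ norm of the sum is at most $aB^K\eta'\le\eta$. Hence
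\begin{equation}
\label{eq:g2}
\|\Gamma\cdot(Q-1)\|_{A^p(\T)}\le3\eta.
\end{equation}

Let $v=u\Gamma$. By \eqref{eq:transfer}, \eqref{eq:g1} and \eqref{eq:g2}, both $v-u$ and $v\cdot(e_\sig Q-e_\sig)$ have $A^q(\R)$ norm less than $\eps/2$. Finally,
\[
e_\sig Q=\sum_{j,k}a_jb_k\,e_{\sig+jd+kd_j}.
\]
Using \eqref{eq:pattern}, replace each frequency in this sum by a point of $\Lam_N$ at distance less than $\del$, and call the result $P$. Since $\|\Gamma\|_{A^1(\T)}\le B^{K+1}$, condition \eqref{eq:delta} gives $\|v\cdot(P-e_\sig Q)\|_{A^q(\R)}<\eps/2$.
\end{proof}

\subsection{}
It remains to apply the category argument.

\begin{proof}[Proof of Theorem~\ref{thm:wm}]
Let $\mathcal A=\bigcap_{1<p<\infty}A^p(\R)$. This is a Fr\'echet space with the norms
\[
\|v\|_{(k)}=\sup\{\|v\|_{A^p(\R)}:\ 1+1/k\le p\le k+1\},\qquad k\in\N.
\]
The space $\D$ is dense in $\mathcal A$, and multiplication by a trigonometric polynomial is continuous on $\mathcal A$. So the following sets are open:
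\begin{align*}
G(\sig,N,k)&=\{v\in\mathcal A:\|v\cdot(P-e_\sig)\|_{(k)}<1/k\text{ for some }P\in\PP(\Lam_N)\},\\
G'(\chi,k)&=\{v\in\mathcal A:\|vP-\chi\|_{(k)}<1/k\text{ for some }P\in\PP(\mathbb Q)\},
\end{align*}
where $\chi\in\D$. The first set is dense by Lemma~\ref{lem:approx}, applied with $p$ close to $1$.

To see that the second set is dense, let $u\in\D$. The range of $u$ has measure zero in $\C$. So by adding a small complex multiple of a function in $\D$ that equals $1$ on $\supp\chi$, we may assume that $u$ has no zeros on $\supp\chi$. Then $\chi=uf$ with $f\in\D$. Periodize $f$ with an integer period so large that $f$ is unchanged on $\supp u$. The Fourier series of the periodized function converges absolutely, and its partial sums $P$ satisfy $uP\to\chi$ in $\mathcal A$. Thus $u\in G'(\chi,k)$.

By Baire's theorem there is $v$ which lies in all these sets, as $\sig$ ranges over $\mathbb Q$, $N$ and $k$ over $\N$, and $\chi$ over a countable subset of $\D$ dense in $\mathcal A$. For each $N$, the closure of $v\cdot\PP(\Lam_N)$ in $\mathcal A$ contains $v\cdot\PP(\mathbb Q)$, and so it equals $\mathcal A$. Since $\mathcal A$ is dense in each $A^p(\R)$, $p>1$, the function $g=\ft v$ has the required property.
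\end{proof}

\section{Completeness in measure}

\subsection{}
In $L^0$, an approximation achieved far from the origin can be brought back to the origin. This rests on the following fact. Here $\T^m$ denotes the product of $m$ unit circles, with its Haar probability measure.

\begin{lem}
\label{lem:multi}
For every $\eps>0$ there are $m$ and a multilinear polynomial without constant term,
\[
\Phi(z)=\sum_{\emptyset\ne J\sbt\{1,\dots,m\}}c_J\prod_{j\in J}z_j,
\]
such that the set $\{z\in\T^m:|\Phi(z)-1|\ge\eps\}$ has measure less than $\eps$.
\end{lem}

\begin{proof}
Regard $z_1,\dots,z_m$ as independent random variables, and put $Z_m=m^{-1/2}\sum z_j$. As $m\to\infty$, the law of $Z_m$ tends to the standard complex Gaussian law. For large $R$, the compact set
\[
K=\{\xi\in\C:\ 1/R\le|\xi|\le R,\ |\arg\xi|\le\pi-1/R\}
\]
has Gaussian measure greater than $1-\eps/2$, and its boundary has measure zero. Its complement is connected. Runge's theorem, applied to $1/\xi$, gives a polynomial $q(\xi)=\sum_{k=1}^nb_k\xi^k$ with $|q-1|<\eps/2$ on $K$.

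Let $E_{k,m}$ be the $k$'th elementary symmetric function of the numbers $m^{-1/2}z_j$. Their $i$'th power sum has $L^2$ norm $m^{(1-i)/2}$, which tends to zero for $i\ge2$. By Newton's identities, $k!E_{k,m}-Z_m^k\to0$ in probability for each fixed $k$. Hence $\Phi=\sum_{k=1}^nb_kk!E_{k,m}$ has the required property when $m$ is large.
\end{proof}

\begin{lem}
\label{lem:ip}
Let $V$ be a closed linear subspace of $L^0$, and let $f\in L^0$. Suppose that $\{x\in\R:\rho(e_xf,V)<\del\}$ is an IP set for every $\del>0$. Then $f\in V$.
\end{lem}

\begin{proof}
Given $\eta>0$, choose $M$ with $\omega\{|f|>M\}<\eta$. Take $\Phi$ from Lemma~\ref{lem:multi} with $\eps=\eta/(1+M)$, and choose $\del$ with $\del\sum_J(1+|c_J|)<\eta$.

By hypothesis, for every $R$ there are $x_1,\dots,x_m$ with $|x_1|\ge R$ and $|x_{j+1}|\ge R|x_j|$, such that $\rho(e_xf,V)<\del$ whenever $x=\sum_{j\in J}x_j$, $J\ne\emptyset$. Put $\varphi=\Phi(e_{x_1},\dots,e_{x_m})$. Then $\rho(\varphi f,V)<\eta$.

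For each fixed nonzero $k\in\Z^m$ we have $|\sum k_jx_j|\to\infty$ as $R\to\infty$. By the Riemann--Lebesgue lemma, the law of $(e_{x_1},\dots,e_{x_m})$ under $\omega$ therefore tends to the Haar measure on $\T^m$. So $\omega\{|\varphi-1|\ge\eps\}<\eps$ for large $R$. This gives $\rho(\varphi f-f)\le\eta+\eps+M\eps=2\eta$, and consequently $\rho(f,V)<3\eta$.
\end{proof}

\subsection{}
We can now deduce our second criterion.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $V=V(\Lam)$. Consider the following property:
\begin{quote}
$(*)$ For any $f_1,\dots,f_n\in L^0$ and $\del>0$ there are $x$ with arbitrarily large $|x|$ such that $\rho(e_xf_i,V)<\del$ for all $i$.
\end{quote}
It implies that $V=L^0$. Indeed, given $f$ and $\del$, choose $x_1,x_2,\dots$ successively, so that $|x_j|>j$ and $\rho(e_{x_j+s}f,V)<\del$ whenever $s$ is a sum, possibly empty, of earlier terms with distinct indices. Then Lemma~\ref{lem:ip} gives $f\in V$. In view of Lemma~\ref{lem:l0}, it is enough to verify in each case either $(*)$ or the equality $V=L^0$.

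Assume (i). If $\Lam$ has a finite accumulation point, then $\PP(\Lam)$ is dense in $L^2(I)$ for every bounded interval $I$, by analyticity, and so $V=L^0$. Otherwise, for each $k$ there are intervals $[x,x+h]$ containing $k+1$ points of $\Lam$, with $h\to0$ and $|x|\to\infty$. For $j\le k$, form the divided difference of $\lam\mapsto e_{\lam-x}(t)$ at $j+1$ of these points. It belongs to $e_{-x}V$, and it tends to $(2\pi it)^j/j!$ locally uniformly in $t$. Algebraic polynomials are dense in $L^0$, so $(*)$ holds.

Assume (ii). Let $\Lam-x_k\to\Lam'$, where $V(\Lam')=L^0$. For each $P\in\PP(\Lam')$ we have $\rho(e_{x_k}P,V)\to0$, and so the same holds with any $f\in L^0$ in place of $P$. If $|x_k|\to\infty$, this gives $(*)$. If a subsequence of $\{x_k\}$ converges to a finite $x$, then $V\supset e_xL^0=L^0$.
\end{proof}

\section{Sequences of finite local complexity}

In this section we prove parts (ii) and (iii) of Theorem~\ref{thm:main}.

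\subsection{}
For a two-sided sequence $y\in\{1,\dots,r\}^{\Z}$, define $\Lam(y,\ell)$ by \eqref{eq:def} with $n\in\Z$. Let $S$ denote the shift. If $Y$ is a minimal subshift, then
\[
X(Y,\ell)=\{\Lam(y,\ell)-x:\ y\in Y,\ x\in\R\}
\]
is a minimal set of the translation flow. We say that $Y$ has bounded discrepancy if there are $\mu$ and $C$ such that the vector of letter counts of every block of length $n$ in $Y$ is within distance $C$ of $n\mu$.

\begin{lem}
\label{lem:generic}
Let $Y$ be a minimal subshift with unbounded discrepancy. Then the vectors $\ell$ for which $X(Y,\ell)$ has a nonzero eigenvalue lie in a countable union of hyperplanes through the origin.
\end{lem}

\begin{proof}
Let $W$ be the linear space of all $\xi\in\R^r$ such that the sums $\xi_{y_0}+\dots+\xi_{y_{n-1}}$ are bounded uniformly in $y\in Y$ and $n$. We first show that $\dim W\le r-2$. Let $\mu$ be a limit point of the letter frequency vectors of blocks whose lengths tend to infinity. Then $\sum\mu_j=1$ and $W\sbt\mu^\perp$. Suppose that $W=\mu^\perp$, and let $\nu$ be the count vector of a block of length $n$. The vectors $\nu-n\mu$ then have bounded inner product with each element of $\mu^\perp$. They are also orthogonal to $(1,\dots,1)\notin\mu^\perp$. So they are bounded, contrary to the assumption.

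Now let $\al\ne0$ be an eigenvalue of $X(Y,\ell)$, with eigenfunction $F$. Since $Y$ is totally disconnected, $F(\Lam(y,\ell))=e^{2\pi i\varphi(y)}$ for some continuous real function $\varphi$ on $Y$. The identity $\Lam(Sy,\ell)=\Lam(y,\ell)-\ell_{y_0}$ shows that the vector $\xi=\al\ell$ satisfies
\begin{equation}
\label{eq:cob}
\xi_{y_0}=\varphi(Sy)-\varphi(y)+m(y),\qquad y\in Y,
\end{equation}
where $m$ is a continuous integer-valued function.

There are only countably many such functions $m$. If two vectors satisfy \eqref{eq:cob} with the same $m$, and possibly different $\varphi$, then their difference lies in $W$. So there is a countable set $\{\xi^{(m)}\}$ such that $\al\ell\in\xi^{(m)}+W$ for some $m$. Thus $\ell$ lies in one of the subspaces $\R\xi^{(m)}+W$, each of dimension at most $r-1$.
\end{proof}

\subsection{}
Let $\Omega(w)$ be the subshift of all two-sided sequences whose finite blocks occur in $w$ infinitely often.

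Suppose that $\Omega(w)$ contains a minimal subshift $Y$ with unbounded discrepancy. Let $E(w)$ be the union of hyperplanes given by Lemma~\ref{lem:generic}, and let $\ell\notin E(w)$. By Theorem~\ref{thm:wm}, the sets $\Lam(y,\ell)$, $y\in Y$, are $2$-generating. Each of them is a weak limit of translates of $\Lam(w,\ell)$. So $\Lam(w,\ell)$ is $2$-generating by Theorem~\ref{thm:local}.

If $w$ is uniformly recurrent and has unbounded discrepancy, we can take $Y=\Omega(w)$. Then $w$ extends to a sequence $y\in Y$, and $\Lam(w,\ell)=\Lam(y,\ell)\cap[0,\infty)$. Hence Theorem~\ref{thm:wm} proves part (iii).

\subsection{}
\label{sec:defect}
In the remaining case, every minimal subshift of $\Omega(w)$ has bounded discrepancy. The sets arising from these subshifts are not $2$-generating, so the previous argument is unavailable. The following proposition completes the proof of part (ii), with $E(w)$ consisting of the rational hyperplanes only.

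\begin{prop}
\label{prop:defect}
Assume that every minimal subshift of $\Omega(w)$ has bounded discrepancy, and that $\ell_1,\dots,\ell_r$ are rationally independent. Then $\Lam=\Lam(w,\ell)$ is $2$-generating if and only if $w$ has unbounded discrepancy.
\end{prop}

\begin{proof}
One direction is Theorem~\ref{thm:main}(i). For the other, suppose that $\Lam$ is not $2$-generating, so that $V=V(\Lam)\ne L^0$. We will show that $w$ has bounded discrepancy.

Let $\Sigma=\{\sig\in\R:e_\sig\in V\}$. Then $V(\Sigma)=V$, so Theorem~\ref{thm:local}(i) and Lemma~\ref{lem:l0} give
\begin{equation}
\label{eq:sigma}
\sup_x\#(\Sigma\cap[x,x+1])<\infty.
\end{equation}

\medskip\noindent\emph{Step 1: limits along idempotents.}
For a minimal idempotent $\uu$, let $\Lam_\uu$ be the weak limit of $\Lam-n$ along $\uu$. It is a translate of $\Lam(y,\ell)$ for some $y\in\Omega(w)$. By Section~\ref{sec:ultra}, $\Lam_\uu-n\to\Lam_\uu$ along $\uu$, and $\Lam_\uu$ returns to each of its neighborhoods with bounded gaps. Since the lengths are distinct, $y$ is uniformly recurrent. So $y$ lies in a minimal subshift of $\Omega(w)$, which has bounded discrepancy.

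We say that a statement holds for \emph{almost all} $n$ if the set of such $n$ belongs to $\uu$. Fix $\sig_0\in\Lam_\uu$. Let $\sig_0+n+s(n)$ be a point of $\Lam$ nearest to $\sig_0+n$, and let $\sig_0+n+s'(n)$ be a point of $\Lam_\uu$ nearest to it. Both $s(n)$ and $s'(n)$ tend to zero along $\uu$. Moreover, for each $\sig\in\Lam_\uu$,
\begin{equation}
\label{eq:exact}
\sig+n+s(n)\in\Lam,\qquad\sig+n+s'(n)\in\Lam_\uu\qquad\text{for almost all }n.
\end{equation}
Indeed, the points of $\Lam$ nearest to $\sig+n$ and to $\sig_0+n$ have a difference which tends to $\sig-\sig_0$ along $\uu$. This difference lies in the locally finite set $\{\pm\ell\cdot k:k\in\Z^r,\ k_j\ge0\}$, so it equals $\sig-\sig_0$ for almost all $n$. The same reasoning applies to $\Lam_\uu$.

By \eqref{eq:exact}, $\rho(e_ne_\sig,V)\to0$ along $\uu$. Since the members of $\uu$ are IP sets, Lemma~\ref{lem:ip} gives $e_\sig\in V$. Thus $\Lam_\uu\sbt\Sigma$.

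\medskip\noindent\emph{Step 2: $s(n)=s'(n)$ for almost all $n$.}
Suppose not. Then $h=h(n)=s(n)-s'(n)$ is nonzero for almost all $n$. We prove by induction on $k$ that $t^ke_\sig(t)\in V$ for all $\sig\in\Lam_\uu$. The case $k=0$ was just established.

Assume the claim for all exponents less than $k$, and fix $\sig\in\Lam_\uu$. For almost all $n$, the point $\lam'=\sig+n+s'(n)$ lies in $\Lam_\uu$, and $\lam'+h$ lies in $\Lam$. So $V$ contains the function
\[
\frac{k!}{(2\pi ih)^k}\,e_{\lam'}(t)\Big(e_h(t)-\sum_{j<k}\frac{(2\pi iht)^j}{j!}\Big).
\]
After multiplication by $e_{-n}$, this function tends to $t^ke_\sig(t)$ along $\uu$, locally uniformly in $t$. Lemma~\ref{lem:ip} gives $t^ke_\sig(t)\in V$, which completes the induction. Since algebraic polynomials are dense in $L^0$, it follows that $V=L^0$, a contradiction.

We have shown that
\begin{equation}
\label{eq:common}
\sig_0+n+s(n)\in\Lam\cap\Lam_\uu\qquad\text{for almost all }n.
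\end{equation}
In particular, $\Lam_\uu$ lies in the group generated by $\ell_1,\dots,\ell_r$. For $\lam$ in this group, let $\kappa(\lam)\in\Z^r$ be the unique vector with $\lam=\ell\cdot\kappa(\lam)$. The bounded discrepancy found in Step 1 provides a vector $\mu_\uu\in\R^r$ such that
\begin{equation}
\label{eq:strip}
\sup_{\lam\in\Lam_\uu}|\kappa(\lam)-\lam\mu_\uu|<\infty.
\end{equation}

\medskip\noindent\emph{Step 3: there are only finitely many vectors $\mu_\uu$.}
If $\mu_\uu\ne\mu_{\uu'}$, then $\Lam_\uu\cap\Lam_{\uu'}$ is finite by \eqref{eq:strip}. Each $\Lam_\uu$ is a subset of $\Sigma$ that meets every closed interval of length $\max\ell_j$. So $K$ distinct vectors $\mu_\uu$ produce $K$ distinct points of $\Sigma$ in every sufficiently distant interval of this length. By \eqref{eq:sigma}, $K$ is bounded. Denote the distinct vectors by $\mu^{(1)},\dots,\mu^{(K)}$, and put
\[
D(\lam)=\min_{1\le i\le K}|\kappa(\lam)-\lam\mu^{(i)}|.
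\]

\medskip\noindent\emph{Step 4: $D$ is bounded on $\Lam$.}
The restriction of $D$ to $\Lam$ is a Lipschitz function. If it is unbounded, choose $x_m\in\Lam$ with $D(x_m)\ge m^2$, and let
\[
H=\N\cap\bigcup_{m\ge1}[x_m,x_m+m].
\]
The set $H$ contains arbitrarily long intervals, so it belongs to a minimal idempotent $\uu$. The points in \eqref{eq:common} with $n\in H$ lie in $\Lam$, and $D$ tends to infinity on them as $n\to\infty$. But they also lie in $\Lam_\uu$, where $D$ is bounded by \eqref{eq:strip}. This contradiction shows that $D$ is bounded on $\Lam$.

\medskip
Finally, $\kappa(\lam_n)=\nu_n$ moves by steps of length one, while the distances between the points $\lam_n\mu^{(i)}$, $1\le i\le K$, tend to infinity. So the minimum defining $D(\lam_n)$ is attained at the same index $i$ for all large $n$, and $\nu_n=\lam_n\mu^{(i)}+O(1)$. Summing the coordinates gives $n=c\lam_n+O(1)$ for some $c>0$. Hence $\nu_n=n\mu^{(i)}/c+O(1)$, and $w$ has bounded discrepancy.
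\end{proof}

\section{Self-similar sequences}

We conclude with the proof of Theorem~\ref{thm:pisot}. Write $\Lam=\Lam(w,\ell)$. Since $w=\zeta(w)$, the dilated set $\theta\Lam$ is a subset of $\Lam$, and the dilate of a gap labeled $j$ is filled by the word $\zeta(j)$.

\subsection{}
Suppose that $\theta$ is a Pisot number. A dilation of $\Lam$ does not affect the generating property, so we may normalize the eigenvector $\ell$ to have coordinates in $\Z[\theta]$.

Let $\mathcal B\sbt\Z[\theta]$ be the finite set of total lengths of the proper prefixes of the words $\zeta(j)$, including the empty prefix. Every $\lam\in\Lam$ equals $\theta\lam'+b$ with $\lam'\in\Lam$ and $b\in\mathcal B$. By iteration, $\lam$ is a finite sum $\sum b_k\theta^k$ with $b_k\in\mathcal B$.

Let $M_C$ be the set of all $x\in\Z[\theta]$ such that $|\tau(x)|\le C$ for every embedding $\tau:\mathbb Q(\theta)\to\C$ other than the identity. Since $|\tau(\theta)|<1$, the set $M_C$ contains $\pm\Lam$ for large $C$. Each $M_C$ is locally finite, and $M_C-M_C\sbt M_{2C}$. As in Section~\ref{sec:neg}, $\Lam$ lies in a Meyer set. By Proposition~\ref{prop:meyer} it is not $p$-generating for any $p\le2$.

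\subsection{}
Suppose that $\theta$ is not a Pisot number. By primitivity, $w$ is uniformly recurrent, so it extends to a sequence $y$ in the minimal subshift $Y=\Omega(w)$. In view of Theorem~\ref{thm:wm}, it suffices to check that $X(Y,\ell)$ has no nonzero eigenvalues. This is known, cf.\ \cite{Sol97}, and we recall the argument.

Let $\al$ be an eigenvalue with eigenfunction $F$. Choose $n>0$ with $w_n=w_0$, and put $a=\lam_n$ and $s_k=\theta^k\ell_{w_0}/2$. The word $\zeta^k(w_0)$ occurs both at the origin and at the point $\theta^ka$. So the two sets
\[
\Lam(y,\ell)-s_k\qquad\text{and}\qquad\Lam(y,\ell)-s_k-\theta^ka
\]
coincide on $[-s_k,s_k]$. Since $F$ is uniformly continuous, $e_\al(\theta^ka)\to1$. In other words, $\dist(\al a\theta^k,\Z)\to0$.

Pisot's theorem \cite[Chapter I]{Sal63} states that if $\theta>1$ is algebraic and $\dist(c\theta^k,\Z)\to0$ for some real $c\ne0$, then $\theta$ is a Pisot number. Hence $\al=0$, and Theorem~\ref{thm:pisot} is proved.

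\end{document}
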